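\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\i}{\mathbf i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\msf}{\mathsf}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{The directed landscape limit of a river delta model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

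\begin{abstract}
Bernoulli-exponential first passage percolation is an exactly solvable model of a river delta. Barraquand and Rychnovsky showed that at a fixed time the border of the delta has Tracy-Widom fluctuations at one point. We prove that the whole field of point to half-line passage times converges to the directed landscape, uniformly on compact sets. For a delta of length $n$ this holds at all times $t\gg n^{-1/2}$, which is the optimal range. At a fixed time the border converges to the Airy process, with correlation length $n^{8/9}$. The fixed time results remain true for non-exponential passage times whose density at zero is positive and H\"older of order greater than $2/3$. The exponent $2/3$ cannot be lowered without changing the centering.
\end{abstract}
\maketitle

\section{Model and results}

\subsection{Introduction}

In first passage percolation (FPP) each edge of a lattice receives a random crossing time, and one studies the resulting distance. In the plane such distances are expected to belong to the Kardar-Parisi-Zhang (KPZ) class. The Tracy-Widom law describes the fluctuations of a single distance. The joint fluctuations of all distances are described by the directed landscape \cite{DOV}, which has the Airy process and the KPZ fixed point \cite{MQR} as marginals.

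In Bernoulli-exponential FPP one of the two edges leaving each vertex is free. The free edges form a river, and paying for another edge opens a tributary. The vertices reached from the origin by time $t$ form the delta. Barraquand and Rychnovsky \cite{BR} found that at a fixed time a delta of length $n$ has width of order $n^{2/3}$, and that its upper border has Tracy-Widom fluctuations of order $n^{4/9}$. They asked for the correlation length of this border.

We identify the full scaling limit behind their theorem, which answers this question. The limit holds in every regime where Tracy-Widom fluctuations are possible. At a fixed time it also holds for a large class of weights for which no exact formula is known.

\subsection{Definition of the model}

\begin{definition}[\cite{BC}]\label{def:model}
Let $a,b>0$ and $c=a+b$. Independently at each vertex of $\Z^2$, assign passage times to the edges going up and right as follows. With probability $b/c$ the horizontal edge is free (its time is $0$) and the vertical edge has an exponential time of rate $a$. Otherwise the vertical edge is free and the horizontal edge has an exponential time of rate $b$.
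\end{definition}

The \emph{river} from a vertex is the path that follows free edges. The height function $H_t(n)$ is the largest $m$ such that some up-right path from $(0,0)$ to $(n,m)$ has total time at most $t$.

From now on we label the vertex $(n,m)$ by $p=(k_p,s_p)=(n,n+m)$. A set $\{s=\mathrm{const}\}$ is called a \emph{slice}, and ``left'' means smaller $k$. The horizontal edge from $(k,s)$ ends at $(k+1,s+1)$. The vertical edge ends at $(k,s+1)$, and its time $w_{k,s}$ satisfies $\P(w_{k,s}>y)=\frac bc e^{-ay}$ for $y\ge0$.

For $s_p\le s_q$, let $T(p,q)$ be the least passage time from $p$ to the half-line $\{(k,s_q):k\le k_q\}$. A path that reaches this half-line can follow the river to column $k_q$ at no cost. Hence, almost surely,
\begin{equation}\label{eq:HT}
H_t(n)\ge m\quad\Longleftrightarrow\quad T(0,(n,n+m))\le t .
\end{equation}

\subsection{History of the model and related results}

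Barraquand and Corwin \cite{BC} introduced the model and proved one-point Tracy-Widom asymptotics for $t$ proportional to $n$. The case of fixed $t$ is the subject of \cite{BR}. For $t$ of order $n^{-1/2}$, Vet\H o \cite{Veto} obtained one-point laws that interpolate between the Gaussian and Tracy-Widom laws, and conjectured an Airy process limit at the Tracy-Widom end. The stationary structure is described in \cite{Martin,Thiery}. Ransford \cite{Ransford} related the model, with general weights, to the Sepp\"al\"ainen-Johansson model, in which all edges in one direction are free.

More is known when the nonzero weights all equal $1$. That model converges to the directed landscape in fixed directions \cite{DV,VV,DZ}, and its critical window is studied in \cite{VV,Rahman,RVV}. Close to an axis, general weights can be compared with Brownian last passage percolation \cite{BS,BM}; for landscape limits in that regime see \cite{GRSZ} and the work of McKeown and Zhang cited there. These results do not cover the river delta.

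The recursion \eqref{eq:rec} below is a continuous space relative of TASEP with generalized update. For that system and special initial data, determinantal formulas and asymptotics appear in \cite{KPS,DP}, including Airy process limits in \cite{DP}. Matetski and Remenik \cite{MR} gave formulas for general initial data and left their asymptotic analysis open.

\subsection{Main result}

Set
\[
\lambda_0=\Big(\frac{ac}{2t}\Big)^{1/3},\qquad d=\frac{3ac}{2b\lambda_0},\qquad \sigma_0=\Big(\frac{3ac\lambda_0}{2b^3}\Big)^{1/3}.
\]

\begin{theorem}[\cite{BR}]\label{thm:BR}
For fixed $t>0$, the variable $(H_t(n)-\frac abn-dn^{2/3})/(\sigma_0n^{4/9})$ converges in law to the GUE Tracy-Widom distribution.
\end{theorem}

Our scaling has two parameters: $\theta>0$ selects a direction, and $S>0$ is the number of slices per unit of rescaled time. Define
\begin{gather*}
\alpha=\frac{b}{(\theta+a)(\theta+c)},\qquad \beta=\frac{c}{\theta(\theta+c)},\qquad
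\nu=\frac{b\,\theta^2(2\theta+a+c)}{c(\theta+a)^2(2\theta+c)},\\
\mu=\alpha-\nu\beta=\frac{ab}{(\theta+a)^2(2\theta+c)},\qquad
\sigma^3=\frac{S\mu(3\theta+a+c)}{\theta(\theta+a)(\theta+c)},\qquad
\ell=\frac{2\sigma^2\theta^2(\theta+c)^2}{c(2\theta+c)} .
\end{gather*}
The direction $\nu$ takes all values in $(0,b/c)$, and $b/c$ is the direction of the river. The effective size of the system is
\[
N=(\sigma\theta)^3 .
\]
For $p=(k,s)$ we put
\[
\hat p=\Big(\frac{k-\nu s}{\ell},\frac sS\Big),\qquad \Lambda(p)=\alpha s-\beta k,\qquad
L(p,q)=\frac{\Lambda(q-p)-T(p,q)}{\sigma}.
\]
Let $\cL$ be the directed landscape of \cite{DOV}, a random continuous function on $\R^4_\uparrow=\{(x,\tau;y,\tau'):\tau<\tau'\}$. The stationary Airy process is $\mathcal A(x)=\cL(0,0;x,1)+x^2$, and $\mathcal A(0)$ has the GUE Tracy-Widom law.

\begin{theorem}\label{thm:main}
Let $(\theta,S)$ run through any sequence with $N\to\infty$. The models can be coupled with $\cL$ so that, for every compact $K\subset\R^4_\uparrow$,
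\[
\max_{p,q\,:\,(\hat p;\hat q)\in K}\big|L(p,q)-\cL(\hat p;\hat q)\big|\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

No rate of growth is imposed on $N$, and the hypothesis is necessary even for one-point convergence.

\begin{corollary}\label{cor:range}
Consider a sequence of pairs of positive integers $(n,m)$. The variable $-T(0,(n,n+m))$ converges to the GUE Tracy-Widom law after some centering and positive scaling if and only if $n\to\infty$ and $(bm-an)/\sqrt n\to+\infty$.
\end{corollary}

For the border of the delta we obtain the following. Theorem \ref{thm:BR} is the case $x=0$ of part (b).

\begin{corollary}\label{cor:height}
\textup{(a)} Let $n\to\infty$ and $t\sqrt n\to\infty$. Define $\theta$ by $t\,\theta^2(2\theta+a+c)=acn$, and let $S=n/\nu$. Then, with $k=\lfloor\tau n+x\ell\alpha/\mu\rfloor$,
\[
\frac{\alpha H_{\tau t}(k)-(\beta-\alpha)k-\tau t}{\sigma}\longrightarrow\cL(0,0;x,\tau)
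\]
in law, uniformly on compact sets of $(x,\tau)\in\R\times(0,\infty)$.

\textup{(b)} Fix $t>0$. Then, with $k=\lfloor n+\frac{2b^2\sigma_0^2}{ac}\,n^{8/9}x\rfloor$,
\[
\frac{H_t(k)-\frac abk-dk^{2/3}}{\sigma_0n^{4/9}}\longrightarrow\mathcal A(x)
\]
in law, uniformly on compact sets of $x$.
\end{corollary}

At short times the exponential law itself is not needed.

\begin{theorem}\label{thm:univ}
Let $0<\gamma\le1$. In Definition \ref{def:model}, replace the exponential law of rate $b$ by any law on $[0,\infty)$, and replace the one of rate $a$ by any law on $(0,\infty)$ whose distribution function is $ay+O(y^{1+\gamma})$ as $y\downarrow0$. Then Theorem \ref{thm:main} and Corollary \ref{cor:height} hold with the same constants, provided that also
\begin{equation}\label{eq:univ}
N^{2/3}\big(\theta^{-1}\log S\big)^\gamma\longrightarrow0 .
\end{equation}
This covers fixed $t$ when $\gamma>2/3$, and $n^{-1/2}\ll t\le n^{1/7-\eps}$ when $\gamma=1$. For every $\gamma<2/3$ there is such a law for which Corollary \ref{cor:height}(b) fails.
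\end{theorem}

\begin{remark}
Vet\H o \cite{Veto} shows that $\sqrt{abcn}\;T(0,(\lfloor bn-h\sqrt{abn/c}\rfloor,\lfloor cn\rfloor))$ has a limit in law $T_h$. His Conjecture 1.11 states that, as $h\to\infty$,
\[
\big(\tfrac32\big)^{4/3}h^{-5/3}\Big(\tfrac4{27}h^3+\big(\tfrac23\big)^{5/3}h^{7/3}x-T_{h+(3h/2)^{1/3}x}\Big)\longrightarrow\mathcal A(x)-x^2 .
\]
Take $S=cn$ and $\nu S=bn-h\sqrt{abn/c}$. As $n\to\infty$ we have $\theta\sim3\sqrt{abcn}/(2h)$, $N\to2h^2/3$ and $\ell\sim(3h/2)^{1/3}\sqrt{abn/c}$. Moreover $\sqrt{abcn}\,(\mu S,\beta\ell,\sigma)$ tends to $(\frac4{27}h^3,(\frac23)^{5/3}h^{7/3},(\frac23)^{4/3}h^{5/3})$. Theorem \ref{thm:main} allows $n$ to grow arbitrarily fast compared with $h$. A diagonal argument therefore proves the conjecture, in finite dimensional distributions, for every joint subsequential limit of these variables.
\end{remark}

\subsection{Outline of the proof}

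We will see that horizontal passage times do not affect $T$, which is therefore governed by the recursion
\begin{equation}\label{eq:rec}
V(k,s+1)=\min\{V(k,s)+w_{k,s},\,V(k-1,s)\}.
\end{equation}
A \emph{solution} is a function $V$, defined from some slice onward, that satisfies \eqref{eq:rec} and is nonincreasing in $k$. The value $+\infty$ is allowed. The one-point formula of \cite{BC} is not sufficient here, and we replace it by a formula with several sources and several targets. Let
\[
\phi(u)=\E e^{-uw_{0,0}}=\frac{a(c+u)}{c(a+u)},\qquad \psi(u)=\frac{c+u}{u},\qquad \cH=L^2(\R,e^{2\theta z}dz).
\]
On $\cH$ define $Wf(z)=\E f(z+w_{0,0})$ and $Qf(z)=f(z)+c\int_z^\infty f$. These are commuting bounded invertible operators. They have the form $f\mapsto\int f(\cdot+y)\,\mathfrak m(dy)$, where the Laplace transform of $\mathfrak m$, called the \emph{symbol}, is $\phi$ or $\psi$ respectively. We write $\Res$ for the residue at $u=0$.

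Fix $s\ge0$, integers $n_1<\dots<n_I\le m_1<\dots<m_J$, and real numbers $h_1\ge\dots\ge h_I$ and $r_1\ge\dots\ge r_J$. Let $\chi_i$ and $\bar\chi_j$ denote multiplication by $\ind_{z\ge h_i}$ and $\ind_{z\le r_j}$. Define matrices of operators on $\cH$ by
\begin{gather*}
\msf P_{ii'}=\ind_{i>i'}\,\chi_iQ^{n_i-n_{i'}}\chi_{i'},\qquad
\msf P'_{jj'}=\ind_{j>j'}\,\bar\chi_jQ^{m_j-m_{j'}}\bar\chi_{j'},\\
\msf B_{ij}=\chi_iQ^{n_i-m_j-1}W^s\bar\chi_j,\qquad
\msf A_{ji}(z,z')=\ind_{z\le r_j}\Res\big[\psi^{m_j+1-n_i}\phi^{-s}e^{u(z'-z)}\big]\ind_{z'\ge h_i}.
\end{gather*}
The operator $\msf A$ has finite rank, and $\msf P,\msf P'$ are strictly triangular.

\begin{theorem}\label{thm:exact}
Let $\mathsf x_k=\min\{h_i:n_i\le k\}$. Let $\mathcal E_l$ be exponential variables of rate $c$, independent of each other and of the weights. Let $X$ be the solution with $X(k,0)=\min_{l\le k}(\mathsf x_l+\mathcal E_l)$. Then
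\[
\P\big(X(m_j,s)>r_j\text{ for all }j\big)=\det\big(1-\msf B(1+\msf P')^{-1}\msf A(1+\msf P)^{-1}\big)_{\cH^I}.
\]
\end{theorem}

This is a hitting time formula in the spirit of \cite{MQR,MR}. The variables $\mathcal E_l$ are negligible in the limit, and their purpose is to make $\msf B$ bounded. As a result only $\msf A$ requires a trace norm estimate, which we obtain on one explicit circle, uniformly in $\theta$.

Section \ref{sec:asym} shows that the determinant converges to that of the KPZ fixed point. A characterization due to Dauvergne and Zhang \cite{DZ} then identifies the limit of $L$. Two ingredients are deferred: Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, and an equicontinuity estimate in Section \ref{sec:unif}. Section \ref{sec:univ} proves Theorem \ref{thm:univ} by showing that optimal paths use only very small weights.

\subsection{Further directions}

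Our results concern passage times to half-lines, which are the ones that determine the border of the delta. We do not treat passage times to single vertices, or the tributaries below the top one. For general weights we do not know what happens when \eqref{eq:univ} fails and the centering is allowed to change. When $t$ is of order $n$, this is an instance of the general KPZ universality problem.

\subsection{Notation and conventions}

The pair $(a,b)$ may vary in a compact subset of $(0,\infty)^2$, and all estimates are uniform in it. Limits are taken as $N\to\infty$, and $O_\P(1)$ denotes a tight sequence. The definitions give
\begin{equation}\label{eq:orders}
\begin{gathered}
\alpha\asymp(1+\theta)^{-2},\quad \beta\asymp\frac1{\theta(1+\theta)},\quad \mu\asymp(1+\theta)^{-3},\quad \nu\asymp\frac{\theta^2}{(1+\theta)^2},\quad \frac bc-\nu\asymp\frac1{1+\theta},\\
\sigma=N^{1/3}/\theta,\qquad \ell\asymp N^{2/3}(1+\theta),\qquad S\asymp N(\theta^2+\theta^{-2}).
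\end{gathered}
\end{equation}
If $\hat p=(x,\tau)$, then $\Lambda(p)=\mu S\tau-\beta\ell x$. When $\hat p$ stays in a compact subset of $\R\times(0,\infty)$, it follows that $0\le k_p\le s_p$ and $\Lambda(p)>0$ for large $N$.

We write $\langle x,\tau\rangle=(\lfloor\nu\lfloor S\tau\rfloor+\ell x\rfloor,\lfloor S\tau\rfloor)$ for the vertex approximating $(x,\tau)$, and $\cB_M$ for the set of vertices with $\hat p\in[-M,M]^2$. We always take $M\ge2$. We call $(p,q)$ a \emph{$\delta$-pair} if $\hat q-\hat p\in[-\delta^2,\delta^2]\times[\delta^3,8\delta^3]$.

\section{Asymptotics}\label{sec:asym}

\subsection{Setup}

We first reduce to the Sepp\"al\"ainen-Johansson model. For weights in $\{0,1\}$ the next lemma appears in \cite{RVV}; see also \cite{Ransford}.

\begin{lemma}\label{lem:SJ}
$T(p,q)$ is unchanged if all horizontal edges are made free. If $0\le k_q-k_p\le s_q-s_p$, it is the least sum of vertical weights along a path from $p$ to $q$.
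\end{lemma}

\begin{proof}
Let $\pi$ be a path from $p$ to the half-line of $q$. Build a second path from $p$ that follows $\pi$ when it is on $\pi$ and $\pi$ steps vertically, and takes the free edge otherwise. It stays weakly left of $\pi$ and pays only for vertical edges of $\pi$. This proves the first claim. For the second, $\pi$ meets the horizontal lattice line through $q$ at or before $q$, and from there it can be completed with horizontal edges.
\end{proof}

From now on horizontal edges are free. By considering the last step of a path, we see that $T(p,\cdot)$ is the solution equal to $0$ for $k\ge k_p$ and to $+\infty$ for $k<k_p$ on the slice of $p$. Every solution satisfies
\begin{equation}\label{eq:sub}
V(q)\le V(p)+T(p,q).
\end{equation}
In particular $T$ satisfies the triangle inequality. Following minimizers in \eqref{eq:rec} backward from $q$ gives a \emph{backward geodesic} of $V$, along which \eqref{eq:sub} is an equality. Lemma \ref{lem:SJ} also gives a \emph{reflection symmetry}: over pairs joined by a path, the fields $L(p,q)$ and $L(-q,-p)$ have the same law.

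For $p=(k,s)\in\R^2$ define
\[
R_p(u)=s\log\phi(u)-k\log\psi(u),\qquad F_p(\omega)=R_p(\theta+\omega/\sigma)-R_p(\theta)+\Lambda(p)\,\omega/\sigma .
\]
Both are linear in $p$. Since $\Lambda(p)=-R_p'(\theta)$, we have $F_p(0)=F_p'(0)=0$.

\begin{lemma}\label{lem:taylor}
If $\hat p=(x,\tau)$ and $|\omega|\le N^{1/3}/2$, then
\[
F_p''(\omega)=2\tau\omega-2x+O\big((|\tau\omega|+|x|)\,|\omega|N^{-1/3}\big).
\]
In particular $F_p(\omega)-\tau\omega^3/3+x\omega^2$ and its derivatives in $\omega$ tend to $0$, locally uniformly in $(x,\tau,\omega)$.
\end{lemma}

\begin{proof}
The choice of $\nu$ gives $R''_{(\nu,1)}(\theta)=0$. So the rational function $R'_{(\nu,1)}+\mu$ has a double zero at $\theta$. Its denominator is $u(u+a)(u+c)$, and it is $\mu+O(u^{-2})$ at infinity. Therefore
\begin{equation}\label{eq:factor}
R'_{(\nu,1)}(u)+\mu=\mu(u-\theta)^2\Theta(u),\qquad \Theta(u)=\frac{u+2\theta+a+c}{u(u+a)(u+c)}.
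\end{equation}
We have $R_p=\tau SR_{(\nu,1)}-x\ell\log\psi$, $\sigma^3=S\mu\Theta(\theta)$ and $\ell(\log\psi)''(\theta)=2\sigma^2$. With $u=\theta+\omega/\sigma$ this gives
\[
F_p''(\omega)=\frac{d}{d\omega}\Big[\tau\omega^2\frac{\Theta(u)}{\Theta(\theta)}\Big]-2x\frac{(\log\psi)''(u)}{(\log\psi)''(\theta)}.
\]
Up to constants, $\Theta$ and $(\log\psi)''=c(2u+c)u^{-2}(u+c)^{-2}$ are products of at most five factors $(u+r)^{\pm1}$ with $r\ge0$. Their logarithmic derivatives are thus $O(1/\theta)$ for $|u-\theta|\le\theta/2$, and the lemma follows.
\end{proof}

\subsection{Steep descent contours}

\begin{lemma}\label{lem:contours}
Let $p=(k,s)$ be a vertex with $\hat p\to(x,\tau)$, where $\tau>0$, and fix $\kappa>|x|/\tau$. There is $c_0>0$ such that the following hold for large $N$.
\begin{itemize}
\item[(a)] $\Re F_p(\kappa+\i y)\le F_p(\kappa)$ for all $y\in\R$.
\item[(b)] There is a positively oriented circle $u=\theta+\omega(y)/\sigma$, $|y|\le y_N$, enclosing $0$ but not $-c$, on which
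\[
\omega(0)=-\kappa,\qquad|\omega'|\le1,\qquad\Re\omega\le-\kappa,\qquad\Re F_p(\omega(y))\ge F_p(-\kappa)+c_0y^2 .
\]
Moreover $y_N\to\infty$, and $\omega'(y)\to\i$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $u_0=\theta+\kappa/\sigma$ and $v=y/\sigma$. Then $2\Re[F_p(\kappa+\i y)-F_p(\kappa)]$ equals
\[
k\log\Big(1+\frac{v^2}{u_0^2}\Big)+(s-k)\log\Big(1+\frac{v^2}{(u_0+c)^2}\Big)-s\log\Big(1+\frac{v^2}{(u_0+a)^2}\Big).
\]
By concavity of the logarithm, this is nonpositive if $ku_0^{-2}+(s-k)(u_0+c)^{-2}\le s(u_0+a)^{-2}$. That inequality says $F_p''(\kappa)\ge0$, and $F_p''(\kappa)\to2\tau\kappa-2x>0$.

(b) Put $u_0=\theta-\kappa/\sigma$ and $\rho=u_0/(c+u_0)$. Take the circle $u=c\xi/(1-\xi)$, $\xi=\rho e^{\i\varphi}$, $|\varphi|\le\pi$. Since $\xi=1/\psi(u)$, it encloses $0$ and not $-c$. Parametrize it by $y=\Upsilon\varphi$, where $\Upsilon=\sigma c\rho/(1-\rho)^2\ge\sigma u_0\to\infty$. Then
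\[
\omega'(y)=\i e^{\i\varphi}\Big(\frac{1-\rho}{1-\rho e^{\i\varphi}}\Big)^2,\qquad\frac{\varphi}{1-\rho}=\frac{y}{\sigma u_0},
\]
and $u_0$ is the rightmost point of the circle. This gives the assertions about $\omega$.

Set $v=1-\cos\varphi$ and $\rho_1=b\rho/a$. As $1/\phi=1+b\xi/a$, on the circle we have
\[
\Re F_p=\mathrm{const}-\frac s2\log\big((1+\rho_1)^2-2\rho_1v\big)+\frac{\Lambda(p)\,c\,(1-\rho^2)}{2\big((1-\rho)^2+2\rho v\big)} .
\]
Both terms are convex in $v$, because $\Lambda(p)>0$. So $\Re F_p$ lies above its tangent at $v=0$. The slope of this tangent is
\[
\partial_\varphi^2\Re F_p\big|_{\varphi=0}=-\Upsilon^2\Big(F_p''(-\kappa)+\frac1\sigma\Big(\frac1{u_0}+\frac1{u_0+c}\Big)F_p'(-\kappa)\Big)=\Upsilon^2(2\tau\kappa+2x+o(1)).
\]
We conclude with $v\ge2\varphi^2/\pi^2$.
\end{proof}

\subsection{Convergence of the kernel}

Fix $\tau>0$, positions $x_1<\dots<x_I$ and $y_1<\dots<y_J$, and real numbers $\hat h_i,\hat r_j$. In Theorem \ref{thm:exact} write $p_i=(n_i,0)$ and $q_j=(m_j+1,s)$, and suppose that
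\begin{equation}\label{eq:data}
\hat p_i\to(x_i,0),\quad \hat q_j\to(y_j,\tau),\quad \frac{\Lambda(p_i)-h_i}\sigma\to\hat h_i,\quad \frac{\Lambda(q_j)-r_j}\sigma\to\hat r_j .
\end{equation}
The ordering assumptions of that theorem hold for large $N$, since $\beta\ell/\sigma$ and $\nu S/\ell$ tend to infinity.

Define $U_p:\cH\to L^2(\R)$ by $U_pf(\zeta)=e^{R_p(\theta)+\theta z}f(z)$, where $z=\Lambda(p)-\sigma\zeta$. Apply $U_{p_i}$ to the $i$th component of $\cH^I$, and $U_{q_j}$ to the $j$th component of $\cH^J$. This does not change the determinant, and we keep the names of the operators. The projections $\chi_i$ and $\bar\chi_j$ now converge strongly to $\chi_i^\infty=\ind_{\zeta\le\hat h_i}$ and $\bar\chi_j^\infty=\ind_{\zeta\ge\hat r_j}$.

Each block from a component $p'$ to a component $p$ had symbol $e^{R_{p'-p}}$. Apart from the projections, its kernel becomes
\begin{equation}\label{eq:kernel}
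\frac1{2\pi\i}\int e^{F_{p'-p}(\omega)+\omega(\zeta-\zeta')}d\omega .
\end{equation}
For $\msf A$ the contour surrounds $u=0$. For the other blocks, \eqref{eq:kernel} is read as a Fourier multiplier on a line $\Re\omega=\kappa\ge0$, conjugated by $e^{\kappa\zeta}$. The choice of $\kappa$ is free, since the symbols are bounded and analytic for $\Re u\ge\theta$. Let
\[
\msf S_{\tau,x}(\zeta,\zeta')=\frac1{2\pi\i}\int_{\kappa+\i\R}e^{\tau\omega^3/3+x\omega^2+\omega(\zeta-\zeta')}d\omega,\qquad\kappa>|x|/\tau .
\]

\begin{proposition}\label{prop:conv}
Under \eqref{eq:data}, the determinant in Theorem \ref{thm:exact} converges to the determinant $\Phi$ of the same expression built from
\begin{gather*}
\msf P^\infty_{ii'}=\ind_{i>i'}\chi^\infty_ie^{(x_i-x_{i'})\partial^2}\chi^\infty_{i'},\qquad
\msf P'^\infty_{jj'}=\ind_{j>j'}\bar\chi^\infty_je^{(y_j-y_{j'})\partial^2}\bar\chi^\infty_{j'},\\
\msf B^\infty_{ij}=\chi_i^\infty\,\msf S_{\tau,x_i-y_j}\,\bar\chi_j^\infty,\qquad
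\msf A^\infty_{ji}=\bar\chi_j^\infty\,\msf S^*_{\tau,y_j-x_i}\,\chi_i^\infty .
\end{gather*}
\end{proposition}

\begin{proof}
If multipliers are uniformly bounded and converge pointwise, then the operators and their adjoints converge strongly. For $\msf P$ and $\msf P'$ we use the imaginary axis. There the multipliers are bounded by $1$, since $|\psi(\theta+\i v)|\le\psi(\theta)$, and they converge by Lemma \ref{lem:taylor}. The inverses $(1+\msf P)^{-1}$ and $(1+\msf P')^{-1}$ are polynomials of fixed degree in these operators, so they converge in the same sense.

For $\msf B_{ij}$ we use the line of Lemma \ref{lem:contours}(a), with $p=q_j-p_i$. The multiplier is again bounded and convergent, and so are the multiplication operators $\chi_ie^{\kappa\zeta}$ and $e^{-\kappa\zeta}\bar\chi_j$.

For $\msf A_{ji}$ we use the circle of Lemma \ref{lem:contours}(b). It gives an integral of rank one operators,
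\[
\msf A_{ji}=\frac1{2\pi\i}\int_{-y_N}^{y_N}e^{-F_p(\omega(y))}\,\big(\bar\chi_je^{\omega(y)\zeta}\big)\otimes\big(\chi_ie^{-\omega(y)\zeta'}\big)\,\omega'(y)\,dy .
\]
Since $-\kappa-|y|\le\Re\omega(y)\le-\kappa$, the integrand has trace norm at most $Ce^{C|y|-c_0y^2}$. For each $y$ it converges in trace norm, with $\omega(y)\to-\kappa+\i y$. Dominated convergence and the substitution $\omega\mapsto-\omega$ show that $\msf A\to\msf A^\infty$ in trace norm. Hence the whole product converges in trace norm, and so does the determinant.
\end{proof}

\subsection{Reformulation of the kernel}

The process $\mathfrak h(y)=\max_i(\hat h_i+\cL(x_i,0;y,\tau))$ is the KPZ fixed point started from finitely many narrow wedges \cite{NQR}. Its law is given by \cite[(4.2)]{MQR}, also stated in \cite[Section 1.1]{QR}. For this initial condition the Brownian motion in that formula can hit the hypograph only at the times $x_i$. Expand the hitting event by inclusion-exclusion and use $\msf S^*_{\tau,x}e^{x'\partial^2}=\msf S^*_{\tau,x+x'}$. The formula then reads $\P(\mathfrak h(y_j)\le\hat r_j\ \forall j)=\det(1-\msf K)$ on $\bigoplus_jL^2([\hat r_j,\infty))$, where
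\begin{multline*}
\msf K_{jj'}=-\ind_{j<j'}e^{(y_{j'}-y_j)\partial^2}\\
+\sum_{l\ge1}\sum_{i_1<\dots<i_l}(-1)^{l+1}\msf S^*_{\tau,x_{i_1}-y_j}\chi^\infty_{i_1}e^{(x_{i_2}-x_{i_1})\partial^2}\chi^\infty_{i_2}\cdots\chi^\infty_{i_l}\msf S_{\tau,y_{j'}-x_{i_l}}.
\end{multline*}
As usual, $\msf K$ is trace class after a conjugation by multiplication operators. Taking transposes,
\[
1-\msf K^*=1+\msf P'^\infty-\msf A^\infty(1+\msf P^\infty)^{-1}\msf B^\infty .
\]
The triangular operator $1+\msf P'^\infty$ has determinant one. Factoring it out and using $\det(1-AB)=\det(1-BA)$ gives
\begin{equation}\label{eq:Phi}
\Phi=\P\big(\mathfrak h(y_j)\le\hat r_j\text{ for all }j\big).
\end{equation}

\begin{proposition}\label{prop:fp}
Suppose that $p_i=(n_i,0)$ and $q'_j=(m_j,s)$ satisfy $\hat p_i\to(x_i,0)$ and $\hat q_j'\to(y_j,\tau)$. Then the vector $\big(\max_i(\hat h_i+L(p_i,q'_j))\big)_j$ converges in law to $(\mathfrak h(y_j))_j$.
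\end{proposition}

\begin{proof}
Put $h_i=\Lambda(p_i)-\sigma\hat h_i$ and $r_j=\Lambda(q'_j)-\sigma\hat r_j$. Then \eqref{eq:data} holds, as $\beta/\sigma\to0$. The solution with initial data $(\mathsf x_k)$ is $V=\min_i(h_i+T(p_i,\cdot))$. By \eqref{eq:Phi} we must show that $\P(V(q'_j)>r_j\ \forall j)\to\Phi$.

Solutions are monotone in their initial data. So $V\le X$, and the upper limit is at most $\Phi$. Now define $X'$ like $X$, with $n_i-\lceil\theta\rceil$ and $h_i-N^{-1/6}\sigma$ in place of $n_i$ and $h_i$. By \eqref{eq:orders} this does not change the limits in \eqref{eq:data}. The minimum of $\mathcal E_l$ over $n_i-\lceil\theta\rceil\le l\le n_i$ exceeds $N^{-1/6}\sigma$ with probability at most $e^{-cN^{1/6}}$. Thus $X'\le V$ with probability tending to one, and the lower limit is at least $\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the following characterization. It is \cite[Theorem 1.3]{DZ}, applied to the operators $f\mapsto\max_x(f(x)+\mathcal M(x,\tau;\cdot,\tau'))$, extended continuously from $\Q$ to $\R$.

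\begin{theorem}[Dauvergne and Zhang]\label{thm:DZ}
Let $\mathcal M$ be a random real function on $\Q^4\cap\R^4_\uparrow$ with the following properties.
\begin{itemize}
\item[(i)] $\mathcal M(o;o')+\mathcal M(o';o'')\le\mathcal M(o;o'')$ whenever these terms are defined.
\item[(ii)] The functions $\mathcal M(\cdot,\tau;\cdot,\tau')$ are independent for disjoint intervals $[\tau,\tau']$.
\item[(iii)] For all rational $\tau<\tau'$ and all finite families of rationals $x_i,\hat h_i$, the process $y\mapsto\max_i(\hat h_i+\mathcal M(x_i,\tau;y,\tau'))$ on $\Q$ has the same law as with $\cL$ in place of $\mathcal M$.
\end{itemize}
Then $\mathcal M$ is the restriction of a directed landscape.
\end{theorem}

The next estimate is proved in Section \ref{sec:unif}.

\begin{proposition}\label{prop:equi}
Fix $M$ and $\eps>0$. For every sufficiently small $\delta>0$, the following holds with probability at least $1-\eps$ for large $N$. Whenever $(p',p)$ and $(q,q')$ are $\delta$-pairs in $\cB_M$ with $s_q-s_p\ge S/M$, we have $L(p',q')\le L(p,q)+\eps$.
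\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the variables $L(\langle o\rangle,\langle o'\rangle)$ for rational $(o;o')\in\R^4_\uparrow$. Each is tight, by Proposition \ref{prop:fp} and translation invariance. Any joint subsequential limit inherits (i) and (ii) from the lattice, and satisfies (iii) by Proposition \ref{prop:fp}. So these variables converge jointly in law to $\cL$. By Skorokhod's theorem we may couple the models with $\cL$ so that they converge almost surely.

Given $K$ and $\eps$, take $M$ large and then $\delta$ small. There is a finite set of rational points such that, for large $N$, every $v\in\cB_{M-1}$ belongs to $\delta$-pairs $(v_-,v)$ and $(v,v_+)$ in which $v_\pm$ approximate points of that set. With probability at least $1-\eps$, Proposition \ref{prop:equi} gives
\[
L(p_-,q_+)-\eps\le L(p,q)\le L(p_+,q_-)+\eps\qquad\text{whenever }(\hat p;\hat q)\in K.
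\]
The outer terms range over finitely many variables, which converge to values of $\cL$ at points near $(\hat p;\hat q)$. Since $\cL$ is uniformly continuous near $K$, the theorem follows on letting $\delta$ and $\eps$ tend to $0$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:range}]
If $bm>an$, take $S=n+m$ and choose $\theta$ with $\nu=n/S$. Then \eqref{eq:orders} gives $N\asymp\min\{n,(bm-an)^2/n\}$, so the conditions are sufficient.

Suppose that they fail, and pass to a subsequence. If $(bm-an)/\sqrt n$ is bounded above, the river from $0$ reaches the target half-line with probability bounded below, by the central limit theorem or trivially when $n$ is bounded. Then $T$ has an atom at $0$ whose mass does not vanish, which excludes a continuous limit.

In the remaining case we may assume that $n$ is constant and $m\to\infty$. By Lemma \ref{lem:SJ} and Donsker's theorem, the normalized $-T$ converges to Brownian last passage percolation across $n+1$ lines. This is the top eigenvalue of a GUE matrix of size $n+1$ \cite{Bar}. Its upper tail is Gaussian, so it is not of Tracy-Widom type, and convergence of types finishes the proof.
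\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:height}]
(a) We have $\mu S=t$. If $\theta\le1$ then $N\asymp n$, and if $\theta\ge1$ then $N\asymp(t\sqrt n)^{2/3}$. So $N\to\infty$. For $y\in\R$ let $q=(k,s)$, where $s$ is the least integer with $\Lambda(q)\ge\tau t+\sigma y$. By \eqref{eq:orders}, $\hat q=(x,\tau)+O(N^{-1/3})$, locally uniformly in $(x,\tau,y)$. By \eqref{eq:HT}, the rescaled height is at least $y$ exactly when $L(0,q)\ge(\Lambda(q)-\tau t)/\sigma$. The right side lies in $[y,y+\alpha/\sigma]$, and $\alpha/\sigma\to0$. Theorem \ref{thm:main} gives the claim.

(b) Here $\theta=\lambda_0n^{1/3}+O(1)$. Hence $\sigma/\alpha\sim\sigma_0n^{4/9}$ and $\ell\alpha/\mu\sim\frac{2b^2\sigma_0^2}{ac}n^{8/9}$. For $k$ as in the statement,
\begin{align*}
\frac{t+(\beta-\alpha)k}{\alpha}&=\frac{t(\theta+a)(\theta+c)}b+\frac ab\Big(1+\frac c\theta\Big)k\\
&=\frac abk+dn^{2/3}+\frac{2d}{3}n^{-1/3}(k-n)+O(n^{1/3})\\
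&=\frac abk+dk^{2/3}+\sigma_0n^{4/9}x^2+O(n^{1/3}).
\end{align*}
The last step uses $d\sigma_0^3=9a^2c^2/(4b^4)$. Now apply (a) with $\tau=1$.
\end{proof}

\section{Deriving the Fredholm determinant}\label{sec:exact}

In this section we prove Theorem \ref{thm:exact}. Translate so that $n_1=0$. Put $n=m_J$ and $\mathsf y_l=\max\{r_j:m_j\ge l\}$. Since $X$ is nonincreasing in $k$, the event in the theorem is that $X(k,s)>\mathsf y_k$ for $0\le k\le n$.

We first write its probability as a determinant of the type found by Sch\"utz \cite{Schutz}, and then convert this into a Fredholm determinant. Other conversions of such determinants are given in \cite{BLL,LT,Petrov}. For $0\le k,l\le n$ set
\begin{gather*}
\xi_k(u)=\frac{\psi(u)^ke^{-u\mathsf x_k}}u,\qquad\eta_l(u)=\frac{\psi(u)^{-l-1}e^{u\mathsf y_l}}u,\\
\mathbf L_{kl}=c\Res[\xi_k\phi^s\eta_l],\qquad\mathbf U_{kl}=\frac c{2\pi\i}\int_{\theta+\i\R}\xi_k\phi^s\eta_l\,du .
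\end{gather*}
At $0$, the function $\xi_k$ has a pole of order $k+1$ and $\eta_l$ vanishes to order exactly $l$. The matrix $\mathbf L$ is lower triangular with ones on the diagonal.

\subsection{A finite determinant}

\begin{lemma}\label{lem:finite}
$\P(X(k,s)>\mathsf y_k\text{ for }0\le k\le n)=\det(\mathbf L-\mathbf U)=\det(1-\mathbf L^{-1}\mathbf U)$.
\end{lemma}

\begin{proof}
Let $g$ be rational, bounded at infinity, and without poles on the line $\Re u=-a/2$. Write $[g]f=\int f(\cdot+y)\,\mathfrak m(dy)$, where $\mathfrak m$ has two-sided Laplace transform $g$ on that line. These operators act pointwise on functions bounded by $Ce^{az/2}$, and $[g][g']=[gg']$. For example,
\[
[\psi]f(z)=f(z)-c\int_{-\infty}^zf,\qquad[1/\psi]f(z)=f(z)-\E f(z+\mathcal E_0).
\]

Let $f_{kl}=[\psi^{k-l}]\ind_{(\mathsf y_l,\infty)}$. If $k\ge l$ it vanishes on $(-\infty,\mathsf y_l]$, and if $k<l$ it vanishes on $(\mathsf y_l,\infty)$. We claim that for $z_0\ge\dots\ge z_n$,
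\begin{equation}\label{eq:indicator}
\det[f_{kl}(z_k)]=\ind\{z_k>\mathsf y_k\text{ for all }k\}.
\end{equation}
If all $z_k>\mathsf y_k$, the matrix is triangular with unit diagonal. If $z_j\le\mathsf y_j$, all entries with $k\ge j\ge l$ vanish. This zero block has $n-j+1$ rows and $j+1$ columns, so the determinant is zero.

If $Z\ge0$ satisfies $\P(Z>y)=\varrho e^{-\lambda y}$ for $y\ge0$, lack of memory gives, for $z\le z'$,
\begin{equation}\label{eq:memory}
\E f(\min\{z+Z,z'\})=\E f(z+Z)+\varrho e^{-\lambda(z'-z)}\Big[\frac u{\lambda+u}\Big]f(z').
\end{equation}
Consider any row vectors of functions $f_0,\dots,f_n$ with $f_{k-1}=[1/\psi]f_k$, and the determinant with rows $f_k(z_k)$. Apply one step of \eqref{eq:rec} to $(z_k)$, with $z_{-1}=+\infty$. The new rows are independent. Since $u/(a+u)=\frac ca\phi/\psi$, formula \eqref{eq:memory} shows that the expected $k$th row is $[\phi]f_k(z_k)$ plus a multiple of $[\phi]f_{k-1}(z_{k-1})$. The second term is absent for $k=0$. So the expected determinant has rows $[\phi]f_k(z_k)$. Iterating from \eqref{eq:indicator}, our probability is $\E\det\big[[\phi^s]f_{kl}(X(k,0))\big]$.

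Next, $X(k,0)=\min\{\mathsf x_k+\mathcal E_k,X(k-1,0)\}$ and $X(k-1,0)\ge\mathsf x_k$. Integrate over $\mathcal E_n,\dots,\mathcal E_0$ in this order. As $u/(c+u)=1/\psi$, the last term of \eqref{eq:memory} is a multiple of row $k-1$ and can be dropped each time. The probability is therefore the determinant with entries
\[
\Big[\frac{c}{c+u}\phi^s\psi^{k-l}\Big]\ind_{(\mathsf y_l,\infty)}(\mathsf x_k)=-\frac c{2\pi\i}\int_{-a/2+\i\R}\xi_k\phi^s\eta_l\,du .
\]
The integrand is $O(|u|^{-2})$. Moving the line to $\Re u=\theta$ crosses only the pole at $0$ and gives $\mathbf L_{kl}-\mathbf U_{kl}$.
\end{proof}

\subsection{Inverting $\mathbf L$: proof of Theorem \ref{thm:exact}}

We use two facts about $Q$ on $\cH$. First, each power of $Q$ preserves the property of vanishing on a half-line $(h,\infty)$. Second, for $z\ge0$ and $m\ge0$, the measure with symbol $\psi^m$ gives mass $\Res[\psi^me^{uz}/u]$ to $[0,z]$. This residue is zero when $m<0$.

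Define $\msf X:\cH\to\cH^I$ by $(\msf Xf)_i=\chi_iQ^{n_i}f$, and $\msf Y:\cH^J\to\cH$ by $\msf Y(f_j)=\sum_jQ^{-m_j}\bar\chi_jf_j$. Then $\msf B=\msf XQ^{-1}W^s\msf Y$. So the determinant in the theorem equals $\det(1-Q^{-1}W^s\msf G)_\cH$, where
\[
\msf G=\msf Y(1+\msf P')^{-1}\msf A(1+\msf P)^{-1}\msf X .
\]
We compute $f^*\msf Gf$ for $f\in\cH$ and a functional $f^*\in\cH^*=L^2(\R,e^{-2\theta z}dz)$.

Let $(g_i)=(1+\msf P)^{-1}\msf Xf$. Then $g_i$ is supported on $[h_i,\infty)$, and on that half-line $Q^{n_i}f=\sum_{i'\le i}Q^{n_i-n_{i'}}g_{i'}$. Given $k$, let $i$ be maximal with $n_i\le k$, so that $\mathsf x_k=h_i$. Apply $Q^{k-n_i}$ to this identity and integrate over $[\mathsf x_k,\infty)$. Each $g_{i'}$ with $i'\le i$ is supported in this half-line, and the indices $i'>i$ contribute no residue. The two facts give
\begin{equation}\label{eq:int1}
\int_{\mathsf x_k}^\infty Q^kf=\Res[\xi_k\Gamma],\qquad\Gamma(u)=\sum_i\psi(u)^{-n_i}\int g_i(z)e^{uz}dz .
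\end{equation}

Similarly let $(g_j^*)=f^*\msf Y(1+\msf P')^{-1}$. Then $g_j^*$ is supported on $(-\infty,r_j]$, and $f^*Q^{-m_j}\bar\chi_j=\sum_{j'\ge j}g^*_{j'}Q^{m_{j'}-m_j}\bar\chi_j$. Given $l$, let $j$ be minimal with $m_j\ge l$, so that $\mathsf y_l=r_j$. Evaluate this identity on $Q^{m_j-l}\ind_{(-\infty,\mathsf y_l]}$, which is fixed by $\bar\chi_j$. We get
\begin{equation}\label{eq:int2}
f^*Q^{-l}\ind_{(-\infty,\mathsf y_l]}=\Res[\Gamma^*\eta_l],\qquad\Gamma^*(u)=\sum_j\psi(u)^{m_j+1}\int g_j^*(z)e^{-uz}dz .
\end{equation}

The integrals defining $\Gamma$ and $\Gamma^*$ converge for $\Re u<\theta$. Thus $\Gamma$ is analytic at $0$, and $\Gamma^*$ has a pole of order at most $n+1$ there. By the definition of $\msf A$ we have $f^*\msf Gf=\Res[\Gamma^*\phi^{-s}\Gamma]$.

Expand $\phi^{-s}\Gamma=\sum_{l=0}^nv_l\eta_l+O(u^{n+1})$. Then \eqref{eq:int1} says that $c\int_{\mathsf x_k}^\infty Q^kf=(\mathbf Lv)_k$, and \eqref{eq:int2} gives $f^*\msf Gf=\sum_lv_l\,f^*Q^{-l}\ind_{(-\infty,\mathsf y_l]}$. Hence
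\[
\msf Gf=c\sum_{k,l}Q^{-l}\ind_{(-\infty,\mathsf y_l]}\,(\mathbf L^{-1})_{lk}\int_{\mathsf x_k}^\infty Q^kf .
\]
Laplace inversion shows that $c\int_{\mathsf x_k}^\infty Q^{k-l-1}W^s\ind_{(-\infty,\mathsf y_l]}=\mathbf U_{kl}$. Therefore $\det(1-Q^{-1}W^s\msf G)=\det(1-\mathbf L^{-1}\mathbf U)$, and Lemma \ref{lem:finite} completes the proof. \qed

\section{Uniform convergence}\label{sec:unif}

We prove Proposition \ref{prop:equi} by comparing increments of $L$ with increments of stationary solutions, an idea of Cator and Pimentel \cite{CP}. Only one tail of the stationary increments is needed.

\subsection{Stationary solutions}

The \emph{gaps} of a finite solution are $g(k,s)=V(k-1,s)-V(k,s)$. For $u>0$ consider the law $\mathfrak m_u(dy)=e^{-uy}(\delta_0(dy)+c\,dy)/\psi(u)$ on $[0,\infty)$. Its tail $\frac c{c+u}e^{-uy}$ decreases in $u$. Let $V_u$ be a solution whose initial gaps are i.i.d.\ with law $\mathfrak m_u$ and independent of the weights. We use the same weights for all $u$, and couple the initial gaps so that they are nonincreasing in $u$.

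Stationarity in the next lemma is known \cite{Martin,Thiery}. The exponential bound adapts an identity of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}.

\begin{lemma}\label{lem:stat}
On every slice the gaps of $V_u$ are i.i.d.\ with law $\mathfrak m_u$, and they are nonincreasing in $u$. For $s_p\le s_q$ we have $\E[V_u(q)-V_u(p)]=-R'_{q-p}(u)$, and for $0<\lambda<u$,
\[
\E e^{-\lambda(V_u(q)-V_u(p))}\le e^{R_{q-p}(u+\lambda)-R_{q-p}(u)}+e^{R_{q-p}(u)-R_{q-p}(u-\lambda)} .
\]
\end{lemma}

\begin{proof}
The vertical increment at $(k,s)$ is $\Delta(k,s)=\min\{g(k,s),w_{k,s}\}$, and
\[
g(k,s+1)=\Delta(k-1,s)+(g(k,s)-w_{k,s})^+ .
\]
This update is monotone in the gaps. If $g$ has law $\mathfrak m_u$ and is independent of $w$, then for $y,y'\ge0$,
\[
\P\big(\min\{g,w\}>y,\ g-w>y'\big)=\frac b{c+u}e^{-(a+u)y}\cdot\frac a{a+u}e^{-uy'},
\]
and the two factors are the marginal tails. So $\min\{g,w\}$ and $(g-w)^+$ are independent. Their sum is $g$, which proves stationarity.

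It also follows that $\Delta(k,s)$ is independent of $(g(l,s+1))_{l\le k}$. These gaps and the later weights determine all later increments in column $k$. Hence the increments along a column are i.i.d., and $\E e^{-\lambda\Delta}=\phi(u+\lambda)/\phi(u)$. This gives the mean.

For the bound we may take $p=0$ on the initial slice, $V_u(0)=0$ and $q=(k,s)$. If $k<0$, then $V_u(q)$ is a sum of $-k$ initial gaps and $s$ vertical increments, all independent. The expectation then equals the first term.

Let $k\ge0$. Consider the solution $V$ with $V(0)=0$ whose independent initial gaps have law $\mathfrak m_{u'}$ at $l\le0$ and $\mathfrak m_{u'+\lambda}$ at $l\ge1$. We have $V(q)=-\sum_{l=1}^kg(l,0)+\sum_{s'<s}\Delta(k,s')$. The factor $\exp(\lambda\sum_{l=1}^kg(l,0))$ tilts these $k$ gaps to $\mathfrak m_{u'}$, and gaps with $l>k$ do not affect $V(q)$. So
\[
\E e^{-\lambda V(q)}=\Big(\frac{\psi(u')}{\psi(u'+\lambda)}\Big)^k\Big(\frac{\phi(u'+\lambda)}{\phi(u')}\Big)^s=e^{R_q(u'+\lambda)-R_q(u')}.
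\]
Now $V_u(q)=\min_l[V_u(l,0)+T((l,0),q)]$. The minimum over $l\le0$ stochastically dominates $V(q)$ with $u'=u$. The minimum over $l\ge0$ stochastically dominates $V(q)$ with $u'=u-\lambda$. Adding the two bounds proves the lemma.
\end{proof}

For fixed $\kappa\in\R$ define
\[
B_\kappa(p)=\frac{\Lambda(p)-V_{\theta+\kappa/\sigma}(p)}\sigma,\qquad\bar B_\kappa(p)=B_\kappa(p)-F_p'(\kappa),\qquad\bar\kappa=1+|\kappa| .
\]
The increments of $\bar B_\kappa$ are centered. Their joint law is translation invariant and does not depend on the initial slice, which we always place before the region under study. By \eqref{eq:sub},
\begin{equation}\label{eq:LB}
L(p,q)\le B_\kappa(q)-B_\kappa(p),
\end{equation}
with equality along backward geodesics.

\subsection{A one-sided modulus of continuity}

\begin{lemma}\label{lem:mod}
For fixed $\kappa\in\R$, $0<\delta\le M$ and $y>0$,
\[
\limsup\P\big(\bar B_\kappa(q)-\bar B_\kappa(p)>y\text{ for some $\delta$-pair $(p,q)$ in }\cB_M\big)\le C_M\sqrt{\bar\kappa\delta}/y .
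\]
\end{lemma}

\begin{proof}
\textbf{Step 1: finitely many pairs.} Say that $(p,q)$ has size at most $\eps$ if $\hat q-\hat p\in[-\eps^2,\eps^2]\times[0,\eps^3]$. Let $N^{-1/3}\le\eps\le C_M$ and $\lambda=(4\eps\sqrt{\bar\kappa})^{-1}$. For such a pair and large $N$, Lemmas \ref{lem:stat} and \ref{lem:taylor} give
\[
\E e^{\lambda(\bar B_\kappa(q)-\bar B_\kappa(p))}\le2\exp\Big(\frac{\lambda^2}2\sup_{|\omega-\kappa|\le\lambda}|F''_{q-p}(\omega)|\Big)\le C_M .
\]
Hence, over any deterministic family of $\mathcal N$ such pairs,
\begin{equation}\label{eq:max}
\E\max(\bar B_\kappa(q)-\bar B_\kappa(p))^+\le C_M\sqrt{\bar\kappa}\,\eps\log(2\mathcal N).
\end{equation}

\textbf{Step 2: a coarser lattice.} The number of vertices in $\cB_M$ need not be polynomial in $N$. We therefore use $\mathcal G=\lceil\theta\rceil\Z\times s_*\Z$, where $s_*=\lceil\theta^2+\theta^{-2}\rceil$. By \eqref{eq:orders} it has $O(N^{5/3})$ points in $\cB_{M+1}$. We claim that, with probability tending to one, every $v\in\cB_M$ has a weakly earlier point $v^\downarrow\in\mathcal G$ and a later point $v^\uparrow\in\mathcal G$, at rescaled distance $o(1)$ from $v$, with
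\begin{equation}\label{eq:micro}
\min\{L(v^\downarrow,v),L(v,v^\uparrow)\}\ge-CN^{1/10-1/3}.
\end{equation}
Let $s_0\in s_*\Z$ satisfy $s_0\le s_v<s_0+s_*$. We take $v^\downarrow$ on slice $s_0$ and $v^\uparrow$ on slice $s_0+s_*$.

If $\theta\le1$, take both in the column of $v$. In a vertical block of $s_*$ edges, the centered partial sums of the weights stay below $N^{1/10}/\theta$ in absolute value, except with probability $Ce^{-N^{1/10}/C}$. This follows from Doob's inequality with an exponent proportional to $\theta$. Since $\alpha=\E w_{0,0}+O(\theta)$, a union bound over blocks gives \eqref{eq:micro}.

If $\theta>1$, we use rivers. Their horizontal steps occur with probability $b/c=\nu+O(1/\theta)$. By Hoeffding's maximal inequality and a union bound, with probability tending to one, $k-\nu s$ changes by at most $N^{1/10}\theta$ during the first $s_*$ steps of every river started in $\mathcal G\cap\cB_{M+1}$. Measure horizontal distances by $k-\nu s$. On slice $s_0$ there are then two points of $\mathcal G$, within $CN^{1/10}\theta$ of $v$, whose rivers pass weakly left and weakly right of $v$. Let $v^\downarrow$ be the first. Let $v^\uparrow$ be the nearest point of $\mathcal G$ weakly right of the second river on slice $s_0+s_*$. Rivers do not cross, so $T(v^\downarrow,v)=T(v,v^\uparrow)=0$. The corresponding values of $\Lambda$ are $O(\mu s_*+\beta N^{1/10}\theta)=O(N^{1/10}/\theta)$, and \eqref{eq:micro} follows.

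By \eqref{eq:LB}, \eqref{eq:micro} and Lemma \ref{lem:taylor}, we have $\bar B_\kappa(q)-\bar B_\kappa(p)\le\bar B_\kappa(q^\uparrow)-\bar B_\kappa(p^\downarrow)+o(1)$ uniformly. So it suffices to treat $p,q\in\mathcal G\cap\cB_{M+1}$ with $\hat q-\hat p\in[-2\delta^2,2\delta^2]\times[\delta^3,9\delta^3]$.

\textbf{Step 3: chaining.} Let $j_0\ge0$ be minimal with $8^{-j_0}\le\delta^3/2$, and let $j_1$ be maximal with $8^{j_1}\le N$. If $\hat p=(x,\tau)$, set $p_j=\langle4^{-j}\lfloor4^jx\rfloor,8^{-j}\lceil8^j\tau\rceil\rangle$. Define $q_j$ from $q$ in the same way, but rounding time down. The chain
\[
p,\ p_{j_1},\ \dots,\ p_{j_0},\ q_{j_0},\ \dots,\ q_{j_1},\ q
\]
never moves backward in time. Its links at level $j$ belong to a deterministic family of at most $C_M32^j$ pairs of size at most $C_M2^{-j}$. By \eqref{eq:max}, the positive part of the largest total increment has mean at most
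\[
C_M\sqrt{\bar\kappa}\sum_{j\ge j_0}(j+1)2^{-j}\le C_M\sqrt{\bar\kappa\delta}.
\]
Markov's inequality finishes the proof.
\end{proof}

A crude two-sided bound follows. Let $o_\pm=\langle0,\pm4M^3\rangle$. For $v\in\cB_M$, both $(o_-,v)$ and $(v,o_+)$ are $M$-pairs in $\cB_{5M^3}$. Lemma \ref{lem:mod} thus bounds $\bar B_\kappa(v)-\bar B_\kappa(o_-)$ and $\bar B_\kappa(o_+)-\bar B_\kappa(v)$ from above. The variable $\bar B_\kappa(o_+)-\bar B_\kappa(o_-)$ is centered, so \eqref{eq:max} bounds the mean of its absolute value. Therefore
\begin{equation}\label{eq:osc}
\limsup\P\Big(\max_{v,v'\in\cB_M}|\bar B_\kappa(v)-\bar B_\kappa(v')|>y\Big)\le C_M\sqrt{\bar\kappa}/y .
\end{equation}

\subsection{Crossing of paths: proof of Proposition \ref{prop:equi}}

\begin{lemma}\label{lem:cross}
Given $M$ and $\eps>0$, there is $\kappa>0$ such that the following holds with probability at least $1-\eps$ for large $N$. For all $p,q,q'\in\cB_M$ with $s_p+S/M\le s_q\le s_{q'}$,
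\[
L(p,q')-L(p,q)\le\max_\pm\big(B_{\pm\kappa}(q')-B_{\pm\kappa}(q)\big).
\]
\end{lemma}

\begin{proof}
Let $Y_\pm=B_{\pm\kappa}-B_0$. By the ordering of gaps, $Y_+$ is nonincreasing in $k$ and $Y_-$ is nondecreasing. For $p,q$ as in the statement, Lemma \ref{lem:taylor} gives $F'_{q-p}(\pm\kappa)\ge\kappa^2/M-4M\kappa-o(1)$, while $F'_{q-p}(0)=0$. By \eqref{eq:osc}, if $\kappa$ is large then with probability at least $1-\eps$ we have $Y_\pm(q)>Y_\pm(p)$ for all such pairs. We work on this event.

Let the backward geodesic for $B_{\pm\kappa}$ from $q$ meet the slice of $p$ at $v_\pm$. Then
\[
B_{\pm\kappa}(q)-B_{\pm\kappa}(v_\pm)=L(v_\pm,q)\le B_0(q)-B_0(v_\pm).
\]
So $Y_\pm(v_\pm)\ge Y_\pm(q)>Y_\pm(p)$. Thus $v_+$ is left of $p$ and $v_-$ is right of $p$. An optimal path from $p$ to $q'$ starts between these two geodesics, which join at $q$. It therefore shares a vertex $v$ with one of them. Write $B$ for the corresponding $B_{\pm\kappa}$. By the triangle inequality and \eqref{eq:LB},
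\[
L(p,q')=L(p,v)+L(v,q')\le L(p,q)-L(v,q)+B(q')-B(v).
\]
Since $L(v,q)=B(q)-B(v)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
Choose $\kappa$ by Lemma \ref{lem:cross}, with error probability $\eps/4$. For a $\delta$-pair $(q,q')$ we have $|F'_{q'-q}(\pm\kappa)|\le C(\kappa^2\delta^3+\kappa\delta^2)$. So for small $\delta$, Lemma \ref{lem:mod} shows that with probability at least $1-\eps/2$ we have $L(p',q')\le L(p',q)+\eps/2$ for all the points in question. By reflection symmetry, $L(p',q)\le L(p,q)+\eps/2$ holds for all of them with the same bound on the probability.
\end{proof}

\section{General weights}\label{sec:univ}

\subsection{Optimal paths use small weights}

Condition \eqref{eq:univ} forces $\theta\to\infty$. Put $\eta=6\theta^{-1}\log S$, and define $T_\eta$ and $L_\eta$ from the truncated weights $\min\{w_{k,s},\eta\}$.

\begin{lemma}\label{lem:small}
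Fix $M$. With probability tending to one, for all $p,q\in\cB_M$ with $s_q-s_p\ge S/M$, every $T_\eta$-optimal path from $p$ to $q$ uses only vertical edges with $w<\eta$.
\end{lemma}

\begin{proof}
For fixed $\kappa$ and large $N$, a gap of $V_{\theta+\kappa/\sigma}$ is at least $\eta$ with probability at most $S^{-3}$. We use finitely many values of $\kappa$, and all paths below lie in a set of $O(S^2)$ vertices. We may therefore assume that all gaps there are smaller than $\eta$. Truncating the weights then changes neither the minimum in \eqref{eq:rec} nor its minimizers for these solutions. So \eqref{eq:LB}, with its case of equality, holds for $L_\eta$. The proof of Lemma \ref{lem:cross} then applies to $L_\eta$ as well.

We first localize optimal paths. Normalize $B_{\pm1}(0)=0$ and let $Y=B_1-B_{-1}$, which is nonincreasing in $k$. If $v$ lies on a $T_\eta$-optimal path from $p$ to $q$, then
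\[
L(p,q)\le L_\eta(p,v)+L_\eta(v,q)\le B_{\mp1}(v)-B_{\mp1}(p)+B_{\pm1}(q)-B_{\pm1}(v).
\]
By Theorem \ref{thm:main} and \eqref{eq:osc}, the maximum of $|Y(v)|$ over all such $p,q,v$ is $O_\P(1)$.

On the other hand, $\bar B_{\pm1}(\langle x,0\rangle)$ is a centered sum of independent variables with variance $2|x|+o(1)$. By \eqref{eq:osc}, translation invariance and Lemma \ref{lem:taylor}, we have $Y=-4x+O_\P(1+|x|^{1/2})$ throughout $\langle x,0\rangle+\cB_M$. Take $x$ large of both signs and use the monotonicity of $Y$. For each $\eps>0$ we obtain $M'\ge3M$ such that, with probability at least $1-\eps$ for large $N$, all the optimal paths stay in $\cB_{M'-1}$.

Suppose that such a path uses the vertical edge from $v=(k,s)$, where $s-s_p\ge S/(3M)$. The endpoint of this edge can be reached for free from $(k-1,s)$. So
\[
\min\{w_{k,s},\eta\}\le T_\eta(p,(k-1,s))-T_\eta(p,(k,s)).
\]
Apply Lemma \ref{lem:cross} for $L_\eta$ in $\cB_{M'}$, with $(k-1,s)$ and $(k,s)$ as the two endpoints. Outside an event of probability $\eps$, it bounds the right side by the larger of the gaps of $V_{\theta\pm\kappa/\sigma}$ at $v$. This is less than $\eta$, so $w_{k,s}<\eta$.

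Every other edge of the path lies at least $S/(3M)$ slices before $q$, and is handled by reflection symmetry. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

Lemma \ref{lem:SJ} and \eqref{eq:HT} use only the presence of free edges, so they hold for the new passage times $\tilde T$. By the quantile coupling, the new vertical weights can be written as $G(w_{k,s})$. Here $G$ is nondecreasing, $G(0)=0$, and $G(y)=y+O(y^{1+\gamma})$ as $y\downarrow0$.

Since $\eta\to0$, we have $G(w)\ge(1-C\eta^\gamma)\min\{w,\eta\}$. Hence $\tilde T\ge(1-C\eta^\gamma)T_\eta$. On the event of Lemma \ref{lem:small} we have $T_\eta=T$ for the pairs considered there, and evaluating the new weights along an optimal path gives $\tilde T\le(1+C\eta^\gamma)T$. By Theorem \ref{thm:main} and \eqref{eq:orders}, $T=O_\P(N/\theta)$ uniformly over these pairs. Therefore
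\[
\max|\tilde T-T|/\sigma=O_\P(\eta^\gamma N^{2/3}),
\]
which tends to zero by \eqref{eq:univ}. So Theorem \ref{thm:main} holds for $\tilde T$, and Corollary \ref{cor:height} follows as before. In the setting of that corollary with $t\le n$, we have $\theta\asymp(n/t)^{1/3}$, $N\asymp n/\theta^2$ and $S\asymp n$. This gives the stated ranges.

Finally let $\gamma<2/3$ and $G(y)=y+y^{1+\gamma}$. Fix $t$, take $\theta$ and $S$ as in Corollary \ref{cor:height}, and let $q=(n,\lceil S\rceil)$. Put $\eps=\eps_0\theta^{-\gamma}$ and $\delta=\eps^{1+1/\gamma}$, where $\eps_0$ is a small constant. Treating $w\le\eps^{1/\gamma}$ and $w>\eps^{1/\gamma}$ separately shows that
\[
G(w)\ge(1+\eps)(w-\delta)^+ .
\]

The weights $(w-\delta)^+$ are Bernoulli-exponential with parameters $a$ and $b'=b-O(\delta)$. Let $T'$ be their passage time. As $\delta\theta\to0$, the direction of $q$ corresponds in that model to a parameter $\theta'\asymp\theta$. By Theorem \ref{thm:main}, $T'(0,q)$ is within $O_\P(\sigma)$ of $-R_q'(\theta')$, computed with $b'$. By \eqref{eq:factor}, $\theta'$ maximizes this function $-R'_q$ on $(0,\infty)$, so we may bound it below by its value at $\theta$. Replacing $b$ by $b'$ changes $-R'_q(\theta)$ by $O(\delta S\theta^{-2})=O(\delta\theta)=O(\eps_0^{1/\gamma}\eps)$. For small $\eps_0$ we conclude that
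\[
\tilde T(0,q)\ge(1+\eps)T'(0,q)\ge t+\eps t/2-O_\P(\sigma).
\]

Since $\eps\asymp n^{-\gamma/3}$ and $\sigma\asymp n^{-2/9}$, it follows that $\P(\tilde T(0,q)\le t)\to0$. But $\lceil S\rceil-n=\frac abn+dn^{2/3}+O(n^{1/3})$. If Corollary \ref{cor:height}(b) held, then by \eqref{eq:HT} this probability would tend to $\P(\mathcal A(0)\ge0)>0$. \qed

\begin{thebibliography}{99}

\bibitem{BLL} J. Baik, Y. Liao and Z. Liu, \emph{Periodic KPZ fixed point with general initial conditions}, arXiv:2603.01964.

\bibitem{BS} J. Baik and T. Suidan, \emph{A GUE central limit theorem and universality of directed first and last passage site percolation}, Int. Math. Res. Not. (2005), 325--337.

\bibitem{BC} G. Barraquand and I. Corwin, \emph{Random-walk in Beta-distributed random environment}, Probab. Theory Related Fields \textbf{167} (2017), 1057--1116.

\bibitem{BR} G. Barraquand and M. Rychnovsky, \emph{Tracy-Widom asymptotics for a river delta model}, arXiv:1807.01824.

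\bibitem{Bar} Yu. Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related Fields \textbf{119} (2001), 256--274.

\bibitem{BM} T. Bodineau and J. Martin, \emph{A universality property for last-passage percolation paths close to the axis}, Electron. Commun. Probab. \textbf{10} (2005), 105--112.

\bibitem{CP} E. Cator and L. Pimentel, \emph{On the local fluctuations of last-passage percolation models}, Stochastic Process. Appl. \textbf{125} (2015).

\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022), 201--285.

\bibitem{DV} D. Dauvergne and B. Vir\'ag, \emph{The scaling limit of the longest increasing subsequence}, arXiv:2104.08210.

\bibitem{DZ} D. Dauvergne and L. Zhang, \emph{Characterization of the directed landscape from the KPZ fixed point}, arXiv:2412.13032.

\bibitem{DP} A. Derbyshev and A. Povolotsky, \emph{Nonstationary generalized TASEP in KPZ and jamming regimes}, arXiv:2012.00814.

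\bibitem{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, \emph{Right-tail moderate deviations in the exponential last-passage percolation}, arXiv:2004.04285.

\bibitem{GRSZ} P. Groisman, A. Ram\'irez, S. Saglietti and S. Zaninovich, \emph{A universality property for large deviations of RWRE close to the axis}, arXiv:2601.19024.

\bibitem{KPS} A. Knizel, L. Petrov and A. Saenz, \emph{Generalizations of TASEP in discrete and continuous inhomogeneous space}, arXiv:1808.09855.

\bibitem{LT} Z. Liu and T. Tripathi, \emph{A determinant identity for the sum of contour integral matrices}, arXiv:2604.24747.

\bibitem{Martin} J. Martin, \emph{Batch queues, reversibility and first-passage percolation}, Queueing Syst. \textbf{62} (2009).

\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

\bibitem{MR} K. Matetski and D. Remenik, \emph{TASEP and generalizations: method for exact solution}, arXiv:2107.07984.

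\bibitem{NQR} M. Nica, J. Quastel and D. Remenik, \emph{One-sided reflected Brownian motions and the KPZ fixed point}, Forum Math. Sigma \textbf{8} (2020).

\bibitem{Petrov} L. Petrov, \emph{A Borodin-Okounkov-Geronimo-Case identity for tilted Toeplitz minors}, arXiv:2605.24976.

\bibitem{QR} J. Quastel and D. Remenik, \emph{KP governs random growth off a one dimensional substrate}, Forum Math. Pi \textbf{10} (2022), e10.

\bibitem{Rahman} M. Rahman, \emph{The transition between order to disorder in the Sepp\"al\"ainen-Johansson model}, arXiv:2610.22557.

\bibitem{Rains} E. Rains, \emph{A mean identity for longest increasing subsequence problems}, arXiv:math/0004082.

\bibitem{Ransford} J. Ransford, \emph{Limit shape formulas for a generalized Sepp\"al\"ainen-Johansson model}, arXiv:2401.06759.

\bibitem{RVV} J. Ransford, B. Vet\H o and B. Vir\'ag, \emph{The dynamical Sepp\"al\"ainen-Johansson model and the Brownian web landscape}, arXiv:2611.16599.

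\bibitem{Schutz} G. Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. \textbf{88} (1997), 427--445.

\bibitem{Thiery} T. Thiery, \emph{Stationary measures for two dual families of finite and zero temperature models of directed polymers on the square lattice}, J. Stat. Phys. \textbf{165} (2016), 44--85.

\bibitem{Veto} B. Vet\H o, \emph{Fluctuations around the diagonal in Bernoulli-Exponential first passage percolation}, arXiv:2306.09073.

\bibitem{VV} B. Vet\H o and B. Vir\'ag, \emph{The geometry of coalescing random walks, the Brownian web distance and KPZ universality}, arXiv:2305.15246.

\end{thebibliography}

\end{document}
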